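\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On the approximability of slice rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, assuming the Unique Games Conjecture, how well the slice rank can be approximated in polynomial time in characteristic zero. The best factor is $k/2$ for tensors of order $k\ge 3$ and $d$ for forms of degree $d\ge3$. The upper bounds are unconditional. They come from a deterministic algorithm that returns an exact decomposition over $\Q$ whose length is within this factor of the optimum over $\C$. The algorithm scales the input numerically and then reduces the integer lattice in the resulting metric, which forces the small coefficients to be zero. For the lower bounds, we construct tensors and forms with coefficients $0$ and $1$ whose slice rank is nearly proportional to the vertex cover number of a given hypergraph. These constructions work over every field, and the one for forms also applies to the strength.
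\end{abstract}

\section{Introduction}

The slice rank of a homogeneous polynomial $f$ is the least $r$ such that
$$f=\ell_1h_1+\cdots+\ell_rh_r$$
with linear forms $\ell_i$. It is the least codimension of a linear subspace on which $f$ vanishes. For a tensor, viewed as a multilinear form, each $\ell_i$ is required to depend on a single argument. For cubic forms this invariant has long been used in the circle method \cite{DL,Schmidt}. For tensors it was introduced by Tao in his account of the solution of the cap set problem \cite{CLP,EG,ST}.

Computing the slice rank is NP-hard \cite{BILPS}, which leaves two questions. The first is whether a decomposition of nearly minimal length can be found in polynomial time. Numerical methods give estimates of the rank, but they produce subspaces on which the input is only small. Such a subspace need not be close to one on which the input vanishes, and the optimal subspaces need not be rational. The second question is which approximation factor is the best possible.

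We answer both questions for inputs with rational coefficients. The answer to the second relies on the Unique Games Conjecture (UGC) of Khot \cite{Khot}. Without it, the best factor is determined up to an additive constant~$1$.

\subsection{Related work.}

Sawin and Tao \cite{ST} showed that the slice rank of a tensor equals the cover number of its support when the support is an antichain. This is used in \cite{BILPS} to prove that the slice rank of $3$-tensors is NP-hard. Our reduction for tensors rests on the same criterion. The new point is that every $k$-partite hypergraph can be lifted to an antichain with almost no loss in the normalized cover number.

The relation between slice rank and instability in invariant theory appears in \cite{BCCGNSU}. Derksen \cite{Derksen} introduced the $G$-stable rank, a fractional version of the slice rank. He showed that the two differ by a factor of at most $k/2$, that the $G$-stable rank does not change under algebraic extensions of a perfect field, and that over $\C$ it is given by an optimization problem on the spectral norms of flattenings. For the corresponding descent statement for forms, with the factor $d$, see \cite{KP}. Thus rational decompositions of the lengths that we obtain were known to exist. These arguments do not provide a polynomial-time algorithm or a polynomial bound on the bit size of the decomposition.

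Scaling algorithms for tensors were developed in \cite{BGOWW,BFGOWW}. Together with Derksen's formula, they can be used to estimate the value of the $G$-stable rank, and hence that of the slice rank. Hirai and Sakabe \cite{HS} proved that gradient methods converge to an optimal destabilizing direction. For spaces of matrices, exact destabilizing subspaces are computed algebraically in \cite{IQS}, and in \cite{FSG} by rounding the output of a scaling algorithm. The last of these is the closest to our algorithm in its aim. Links between semistability and Hermitian lattices go back at least to \cite{Burnol}, and lattice reduction in a metric attached to a form is a standard way of making its coefficients small \cite{ES}.

For vertex cover in $k$-partite $k$-uniform hypergraphs, Lov\'asz \cite{Lovasz} gave a rounding procedure with factor $k/2$; see also \cite{AHK}. This factor is optimal under the UGC \cite{GSS}. For general $d$-uniform hypergraphs the optimal factor under the UGC is $d$ \cite{KR}. We use these results, and their unconditional counterparts in \cite{GSS,DGKR}, as stated in Theorem~\ref{thm:vc}.

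\subsection{Contributions.}

Our first construction is a deterministic polynomial-time algorithm. Given a rational tensor of order $k$ with slice rank $r$ over $\C$, it returns a rational decomposition with at most $kr/2$ slices. Given rational forms of degree $d$ that vanish on a complex subspace of codimension $r$, it returns a rational subspace of codimension at most $dr$ on which they vanish (Theorem~\ref{thm:alg}). Both statements follow from an approximation scheme for the $G$-stable rank that returns a basis of $\Z^n$ as a certificate (Theorem~\ref{thm:basis}). We do not need the scaling iteration to converge, and we make no genericity assumption.

Our second construction turns a hypergraph into a tensor or a form whose slice rank is, up to a factor arbitrarily close to $1$, a known multiple of the vertex cover number (Theorems~\ref{thm:tensorlift} and~\ref{thm:formlift}). It follows that the factors $k/2$ and $d$ are optimal under the UGC, even if only the value of the slice rank is requested (Corollary~\ref{cor:hard}). For instance, the threshold is $3/2$ for $3$-tensors and $3$ for cubic forms.

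The reduction is deterministic for tensors and randomized for forms. Both reductions are valid over every field. The algorithm uses the real absolute value, and we make no algorithmic claim in positive characteristic.

\section{Preliminaries}

The order $k\ge2$ is fixed in all statements on running time. We write $[n]=\{1,\dots,n\}$, and logarithms are natural.

To treat tensors and forms together, we fix a partition of $[n]$ into \emph{blocks}, and use the same word for the corresponding coordinate subspaces of $\K^n$, where $\K$ is a field. A subspace is \emph{graded} if it is a sum of subspaces of the blocks. A basis $b=(b_1,\dots,b_n)$ is \emph{graded} if each $b_i$ lies in the block of $i$. Let
$$T:(\Z^n)^k\longrightarrow \Z^p$$
be a nonzero $k$-linear map. Its \emph{slice rank} $\srk_\K(T)$ is the least codimension of a graded subspace $W\subset\K^n$ such that $T$ vanishes on $W^k$. We are interested in two cases.
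\begin{itemize}
\item \emph{Tensors.} There are $k$ blocks, $p=1$, and $T(x_1,\dots,x_k)$ depends only on the component of $x_j$ in the $j$-th block, for each $j$.
\item \emph{Forms.} There is one block, $f_1,\dots,f_p$ are integer forms of degree $d=k$, and $T(x_1,\dots,x_d)=(\partial_{x_1}\cdots\partial_{x_d}f_i)_{i\le p}$. In characteristic zero, $T$ vanishes on $W^d$ if and only if all the $f_i$ vanish on $W$.
\end{itemize}
In both cases we recover the notions of the introduction. Given $W$, one obtains a decomposition by extending a basis of $W$ to a graded basis and collecting the monomials in the new coordinates. Rational inputs are made integral by clearing denominators. For a form over an arbitrary field we keep the definition in the introduction.

The \emph{strength} $\str_\K(f)$ of a form $f$ is the least $r$ such that $f=\sum_{i=1}^rg_ih_i$, with forms $g_i,h_i$ of positive degree over $\K$. Clearly $\str_\K(f)\le\srk_\K(f)$.

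The \emph{support} of $T$ in a graded basis $b$ is
$$\supp_b(T)=\{(i_1,\dots,i_k)\in[n]^k:\ T(b_{i_1},\dots,b_{i_k})\ne0\}.$$
A \emph{cover} of a set $S\subset[n]^k$ is a subset of $[n]$ containing an entry of every tuple in $S$. A \emph{fractional cover} is a vector $w\in[0,\infty)^n$ such that $w_{i_1}+\cdots+w_{i_k}\ge1$ for all tuples in $S$. Let $\tau(S)$ be the least size of a cover, and $\tau^*(S)$ the least value of $\sum_iw_i$ over fractional covers. We also write $\tau(H)$ for the vertex cover number of a hypergraph $H$. By definition, $\srk_\K(T)$ is the minimum of $\tau(\supp_b(T))$ over graded bases of $\K^n$. Put
$$\rho(T)=\min\{\tau^*(\supp_b(T)):\ b\text{ a graded basis of }\C^n\}.$$
For tensors, this is the $G$-stable rank of \cite{Derksen}. We only need that
\begin{equation}\label{eq:rho}
0<\rho(T)\le\srk_\C(T)\le n .
\end{equation}

We use three results from the literature.

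\begin{theorem}[\cite{LLL}]\label{thm:lll}
Given a basis of a lattice $\Lambda\subset\Q^n$ of rank $n$, one can compute in polynomial time a basis $c_1,\dots,c_n$ of $\Lambda$ with
$\prod_i|c_i|\le2^{n(n-1)/4}\det\Lambda$.
\end{theorem}

\begin{theorem}[\cite{RBG}]\label{thm:rbg}
Let $F_1,\dots,F_M$ be polynomials of degree at most $d$ in $s$ variables over a field $\K$. As $y$ ranges over $\K^s$, the set $\{i:F_i(y)=0\}$ takes at most $\binom{Md+s}{s}\le(Md+1)^s$ values.
\end{theorem}

\begin{theorem}\label{thm:vc}
Let $k\ge3$ and $\eps>0$.
\begin{enumerate}
\item For $k$-partite $k$-uniform hypergraphs with a given partition, it is NP-hard to approximate $\tau(H)$ within $\frac k2-1+\frac1{2k}-\eps$ when $k\ge4$. Under the UGC, it is NP-hard within $\frac k2-\eps$ for all $k\ge3$ \cite{GSS}.
\item For $k$-uniform hypergraphs, it is NP-hard to approximate $\tau(H)$ within $k-1-\eps$ \cite{DGKR}. Under the UGC, it is NP-hard within $k-\eps$ \cite{KR}.
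\end{enumerate}
\end{theorem}

Vertex weights, where they occur in these reductions, are removed in the usual way by duplicating vertices.

\section{Decomposition using lattice reduction}\label{sec:alg}

The algorithm has three stages. It first finds a Euclidean metric in which $T$ is very small, while keeping the covolume of $\Z^n$ under control. It then computes a reduced basis of $\Z^n$ for this metric. Finally, it rounds a fractional cover of the support of $T$ in that basis.

\subsection{Scaling}

In this subsection $T$ may have rational coefficients. Let
$$\|T\|^2=\sum_{i_1,\dots,i_k}|T(e_{i_1},\dots,e_{i_k})|^2,$$
where $e$ is any orthonormal basis of $\C^n$. The sum does not depend on $e$, and
\begin{equation}\label{eq:cs}
|T(x_1,\dots,x_k)|\le\|T\|\,|x_1|\cdots|x_k| .
\end{equation}
Dividing the terms of the sum by $\|T\|^2$ gives a probability distribution on $\supp_e(T)$. We write $\E_e$ for the expectation with respect to it. For an invertible block diagonal matrix $g$, let $T_g(x_1,\dots,x_k)=T(gx_1,\dots,gx_k)$. Then $\rho(T_g)=\rho(T)$.

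\begin{definition}
The \emph{marginal} of $T$ is the rational symmetric matrix $R$ such that
$$u^*Ru=\frac1{\|T\|^2}\sum_{j=1}^k\|T(\cdot,\dots,u,\dots,\cdot)\|^2\qquad(u\in\C^n),$$
where $u$ is inserted as the $j$-th argument. We denote by $\lambda(T)$ the largest eigenvalue occurring in a diagonal block of $R$.
\end{definition}

The matrix $R$ is positive semidefinite with trace $k$. For an orthonormal basis $e$ we have
\begin{equation}\label{eq:marg}
e_i^*Re_i=\E_e\,\#\{j:i_j=i\}.
\end{equation}
The next lemma is the easy half of the spectral formula in \cite{Derksen}. We include the proof for our setting.

\begin{lemma}\label{lem:eig}
We have $\lambda(T)\ge1/\rho(T)$.
\end{lemma}
\begin{proof}
Let $b$ be a graded basis and $w$ a fractional cover of $\supp_b(T)$ with $\sum_iw_i=\rho(T)$. In each block, apply the Gram--Schmidt process to the $b_i$ in order of increasing $w_i$. This gives a graded orthonormal basis $e$ in which $e_i$ is a combination of vectors $b_{i'}$ with $w_{i'}\le w_i$. If $w_{i_1}+\cdots+w_{i_k}<1$, then every term in the expansion of $T(e_{i_1},\dots,e_{i_k})$ vanishes. Hence $w$ is also a fractional cover of $\supp_e(T)$. By \eqref{eq:marg},
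$$1\le\E_e(w_{i_1}+\cdots+w_{i_k})=\sum_iw_i\,e_i^*Re_i\le\rho(T)\lambda(T).\qedhere$$
\end{proof}

\begin{example}\label{ex:W}
Let $T=x_1y_1z_2+x_1y_2z_1+x_2y_1z_1$. The weights $1/2$ on $x_1,y_1,z_1$ form a fractional cover, so $\rho(T)\le3/2$. Each diagonal block of the marginal is $\mathrm{diag}(2/3,1/3)$. Therefore $\rho(T)=3/2$ by Lemma~\ref{lem:eig}.
\end{example}

\begin{lemma}\label{lem:step}
Let $0<\eta\le1/(2k)$ be rational. In time polynomial in $1/\eta$ and in the size of the input, one can find a nonzero integer vector $u$, lying in one block and with entries of absolute value at most $\lceil4kn^2/\eta\rceil$, such that the matrix $h=\mathrm{Id}-\eta\,uu^t/(u^tu)$ satisfies
$$\log\|T_h\|\le\log\|T\|-\frac{\eta\,(1-(k+1)\eta)}{\rho(T)} .$$
\end{lemma}
\begin{proof}
Symmetric Gaussian elimination decides whether a rational symmetric matrix is negative definite, and gives a rational witness if it is not. Apply this to the diagonal blocks of $R-\mu\,\mathrm{Id}$, with bisection on $\mu\in[0,k]$. We obtain a nonzero rational vector $v$ in one block with $v^tRv/v^tv\ge\lambda(T)-\eta/(2n)$.

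Scale $v$ to have maximum norm $L=\lceil4kn^2/\eta\rceil$ and round its entries to get $u$. The unit vectors in the directions of $u$ and $v$ are at distance at most $\sqrt n/L$. Since $\|R\|\le k$, their Rayleigh quotients differ by at most $2k\sqrt n/L\le\eta/(2n)$. Lemma~\ref{lem:eig} and \eqref{eq:rho} give
$$\frac{u^tRu}{u^tu}\ge\lambda(T)-\frac\eta n\ge\frac{1-\eta}{\rho(T)} .$$

Take an orthonormal basis $e$ with $e_1=u/|u|$, and let $J=\#\{j:i_j=1\}$. Then $\|T_h\|^2/\|T\|^2=\E_e(1-\eta)^{2J}$. Since $0\le J\le k$,
$$(1-\eta)^{2J}\le1-2J\eta+\binom{2J}2\eta^2\le1-2\eta(1-k\eta)J .$$
By \eqref{eq:marg}, $\E_eJ\ge(1-\eta)/\rho(T)$. The claim follows by taking logarithms.
\end{proof}

\subsection{From a metric to an exact basis}

Iterating Lemma~\ref{lem:step} makes $T$ small, but it does not make any coefficient vanish. Exact vanishing comes from integrality. On short lattice vectors, $T$ takes integer values of norm less than $1$.

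\begin{theorem}\label{thm:basis}
Given a nonzero $k$-linear map $T:(\Z^n)^k\to\Z^p$ and a rational $0<\eps\le1$, one can compute a graded basis $b$ of $\Z^n$ such that
$$\tau^*(\supp_b(T))\le(1+\eps)\,\rho(T).$$
The algorithm is deterministic, and its bit complexity is polynomial in $1/\eps$ and in the size of the input.
\end{theorem}
\begin{proof}
Write $\rho=\rho(T)$; the algorithm does not need this value. Put $\eta=\eps/(2k+8)$. Choose an integer $t$, within a constant factor of the least possible, such that
\begin{equation}\label{eq:t}
t\eta^2\ge n^2+n\log\|T\| .
\end{equation}
Note that $\|T\|\ge1$. Start with $g=\mathrm{Id}$ and repeat the following step $t$ times: apply Lemma~\ref{lem:step} to $T_g$, and replace $g$ by $gh$. The bit size of $h$ is bounded in terms of $n$ and $\eta$ alone. Hence the bit sizes of $g$ and $T_g$ grow linearly with the number of steps, and the loop runs in polynomial time in exact arithmetic.

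The final matrix $g$ is block diagonal, has operator norm at most $1$, and has determinant $(1-\eta)^t$. By Lemma~\ref{lem:step}, \eqref{eq:t} and $\rho\le n$,
\begin{equation}\label{eq:K}
K:=-\log\|T_g\|\ \ge\ \frac{t\eta\,(1-(k+1)\eta)}\rho-\log\|T\|\ \ge\ \frac{t\eta\,(1-(k+2)\eta)}\rho\ >\ 0 .
\end{equation}

Apply Theorem~\ref{thm:lll} to each block of the lattice $g^{-1}\Z^n$. Let $c_1,\dots,c_n$ be the resulting basis. Then the vectors $b_i=gc_i$ form a graded basis of $\Z^n$, which is the output.

Put $a_i=\log|c_i|$. We have $|c_i|\ge|b_i|\ge1$, so $a_i\ge0$. Using $-\log(1-\eta)\le\eta+\eta^2$ and \eqref{eq:t}, we get
\begin{equation}\label{eq:sum}
\sum_ia_i\le n^2-t\log(1-\eta)\le t\eta\,(1+2\eta).
\end{equation}
If $(i_1,\dots,i_k)\in\supp_b(T)$, then $T(b_{i_1},\dots,b_{i_k})$ is a nonzero integer vector. By \eqref{eq:cs},
$$1\le|T(b_{i_1},\dots,b_{i_k})|=|T_g(c_{i_1},\dots,c_{i_k})|\le\exp(a_{i_1}+\cdots+a_{i_k}-K).$$
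Thus $(a_i/K)_{i\le n}$ is a fractional cover of $\supp_b(T)$. By \eqref{eq:K} and \eqref{eq:sum}, its total weight is at most
$$\rho\,\frac{1+2\eta}{1-(k+2)\eta}\le\rho\,\bigl(1+2(k+4)\eta\bigr)=(1+\eps)\rho .\qedhere$$
\end{proof}

It remains to pass from a fractional cover to a cover. The second part of the next lemma is Lov\'asz's theorem \cite{Lovasz,AHK}.

\begin{lemma}\label{lem:round}
Given $S\subset[n]^k$, one can find in polynomial time a cover of size at most $k\,\tau^*(S)$. If there are $k$ blocks and the $j$-th entry of every tuple lies in the $j$-th block, one can find a cover of size at most $\frac k2\tau^*(S)$.
\end{lemma}
\begin{proof}
Compute an optimal fractional cover $w$ by linear programming. For the first claim take $\{i:w_i\ge1/k\}$.

For the second claim, let $\xi$ be uniform in $[0,1)$, and let $\xi'$ be the fractional part of $\xi+\frac12$. Every entry of the pair $(\xi,1-\xi)$ and of the triple $(\xi,\xi',\frac32-\xi-\xi')$ is uniform in $[0,1]$. Concatenate copies of the pair, and one triple if $k$ is odd, and multiply by $2/k$. This gives thresholds $\theta_1,\dots,\theta_k$, each uniform in $[0,2/k]$, whose sum is $1$.

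In the $j$-th block select the indices $i$ with $w_i\ge\theta_j$. The selected indices form a cover, since a tuple without a selected entry would have weight less than $1$. The expected size of this cover is at most $\frac k2\sum_iw_i$. As $\xi$ varies, the cover changes at $O(n)$ explicit rational points, so all possibilities can be tried.
\end{proof}

\begin{theorem}\label{thm:alg}
There are deterministic polynomial-time algorithms for the following tasks.
\begin{enumerate}
\item Given a rational tensor $T$ of order $k$, write it as a sum of at most $\frac k2\srk_\C(T)$ slices over $\Q$.
\item Given rational forms $f_1,\dots,f_p$ of degree $d$, find a subspace of $\Q^n$ of codimension at most $dr$ on which they vanish. Here $r$ is the least codimension of a subspace of $\C^n$ on which they vanish.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that the input is nonzero and integral. Let $T$ be the associated multilinear map and $r=\srk_\C(T)$. Apply Theorem~\ref{thm:basis} with $\eps=1/(2kn)$, and then apply Lemma~\ref{lem:round} to $\supp_b(T)$. If $C$ is the resulting cover, then $T$ vanishes on $W^k$, where $W$ is spanned by the $b_i$ with $i\notin C$.

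For a tensor, \eqref{eq:rho} gives $2|C|\le k(1+\eps)r\le kr+\frac12$, so that $2|C|\le kr$. For forms we get $|C|\le d(1+\eps)r\le dr+\frac12$, so that $|C|\le dr$.
\end{proof}

\begin{remark}\label{rem:fields}
For every field $\K$ of characteristic zero, $\srk_\C(T)\le\srk_\K(T)\le\srk_\Q(T)$. Thus the same output approximates the slice rank over all these fields.

The proof also bounds heights. With $\eps=1/(2kn)$, inequality \eqref{eq:sum} gives
$$|b_i|\le|c_i|\le(2^n\|T\|)^{O(k^2n^2)}.$$
So the subspace in Theorem~\ref{thm:alg} has an integer basis whose entries are polynomially bounded in the coefficients of the input.
\end{remark}

\section{The approximation threshold}\label{sec:hard}

The slice rank is at most the cover number of the support, but it can be much smaller. For example, the tensor whose entries are all equal to $1$ has slice rank $1$. To transfer Theorem~\ref{thm:vc}, we replace each vertex of a hypergraph by $m$ variables, and choose the coefficients so that a change of basis gains almost nothing. Throughout this section, $\K$ is an arbitrary field and hypergraphs have at least one edge.

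\subsection{Lifting a hypergraph to an antichain}

We recall the criterion of Sawin and Tao \cite{ST} with its proof.

\begin{lemma}\label{lem:antichain}
Let $T$ be a tensor with support $S$ in the standard basis over $\K$. Suppose that the blocks can be totally ordered so that $S$ is an antichain in the product order. Then $\srk_\K(T)=\tau(S)$.
\end{lemma}
\begin{proof}
Only $\srk_\K(T)\ge\tau(S)$ needs proof. Suppose that $T$ vanishes on $W^k$ with $W$ graded. Choose an echelon basis of $W$ in each block. It consists of vectors $v_i$, indexed by a set $I$ of size $\dim W$, where $v_i$ is the $i$-th standard vector plus a combination of later standard vectors of the same block. Suppose that $(i_1,\dots,i_k)\in S\cap I^k$. No other element of $S$ lies above this tuple, so $T(v_{i_1},\dots,v_{i_k})$ equals the corresponding nonzero entry of $T$. This is a contradiction. Hence $[n]\setminus I$ is a cover of $S$.
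\end{proof}

Let $H$ be a $k$-partite $k$-uniform hypergraph, $k\ge3$, with parts $U_1,\dots,U_k$ and with edges numbered $0,\dots,E-1$. Let $q>2E$ be a prime, $m=q^2$ and $A=\{0,\dots,m-1\}$. Define
$$P=\bigl\{(a,b)\in A^2:\ \lfloor b/q\rfloor-\lfloor a/q\rfloor\in\{0,1\},\ \ a\equiv b \!\!\pmod 2\bigr\}.$$
For $z=(a,b)\in P$, put
$$\pi_1(z)=a,\qquad\pi_2(z)=b,\qquad\pi_3(z)=\cdots=\pi_k(z)=\frac{a+b}2 .$$
The \emph{colour} of $z$ is the edge with number $(a^2b\bmod q)\bmod E$, where residues modulo $q$ are taken in $\{0,\dots,q-1\}$.

\begin{definition}
The \emph{lift} $T_{H,q}$ is the tensor with blocks $U_j\times A$, $j=1,\dots,k$, whose entries are $1$ at the tuples
$$s(z)=\bigl((v_1,\pi_1(z)),\dots,(v_k,\pi_k(z))\bigr),\qquad z\in P\text{ of colour }(v_1,\dots,v_k),$$
and $0$ elsewhere.
\end{definition}

The relation $\pi_1+\pi_2=2\pi_3$ will make the support an antichain. The next two lemmas show that the projections of $P$ are nearly uniform and that each colour class is well distributed.

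\begin{lemma}\label{lem:fibres}
Every fibre of every $\pi_j:P\to A$ has at most $q$ elements, and $|P|\ge q^3-q^2$.
\end{lemma}
\begin{proof}
If $a$ is fixed, then $b$ has a prescribed parity and lies in an interval of $2q$ integers. This leaves at most $q$ values, and exactly $q$ when $a<m-q$. The same upper bound holds when $b$ is fixed.

If $c=(a+b)/2$ is fixed, write $(a,b)=(c-y,c+y)$. The function $D(y)=\lfloor(c+y)/q\rfloor-\lfloor(c-y)/q\rfloor$ satisfies $D(y+q)=D(y)+2$. So each residue class modulo $q$ contains exactly one integer $y$ with $D(y)\in\{0,1\}$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $A_1,A_2,A_3\subset A$ and $B=\{z\in P:\pi_j(z)\in A_j\text{ for }j=1,2,3\}$. If some colour does not occur in $B$, then
$$|B|\le40\,E\,q^{23/8}\log q .$$
\end{lemma}
\begin{proof}
Write $\psi(x)=\exp(2\pi i x/q)$. Let $\theta\in\Z/q$ be nonzero, and let $h_1,h_2,h_3$ be functions on $\Z/q$ of modulus at most $1$. We first claim that
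\begin{equation}\label{eq:weyl}
\Bigl|\E_{a,b\in\Z/q}\ \psi(\theta a^2b)\,h_1(a)h_2(b)h_3(a+b)\Bigr|^8\le\frac2q .
\end{equation}
Apply the Cauchy--Schwarz inequality three times, taking differences in the directions $(0,y_1)$, $(y_2,0)$ and $(y_3,-y_3)$. These steps remove $h_1$, $h_2$ and $h_3$ in turn. The third difference of $a^2b$ in these directions is $2y_1y_2y_3$. So the left side of \eqref{eq:weyl} is at most $\E_{y_1,y_2,y_3}\psi(2\theta y_1y_2y_3)$. This is the probability that $y_1y_2=0$, which is at most $2/q$.

Apart from the parity condition, $P$ is a union of fewer than $2q$ squares of side $q$. Cut each square into four rectangles with sides at most $(q+1)/2$. On such a rectangle, each of the integers $a$, $b$ and $a+b$ is determined by its residue modulo $q$. The parity condition depends only on $a+b$. Hence the part of $B$ in the rectangle, reduced modulo $q$, has an indicator function of the form $h_1(a)h_2(b)h_3(a+b)$. By \eqref{eq:weyl},
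\begin{equation}\label{eq:B}
\Bigl|\sum_{(a,b)\in B}\psi(\theta a^2b)\Bigr|\le8q\cdot q^2\,(2/q)^{1/8}\le10\,q^{23/8}.
\end{equation}

The residues $a^2b\bmod q$ that give the missing colour form an arithmetic progression with difference $E$ and density $\alpha\ge1/(2E)$ in $\Z/q$. Write its indicator function as $\alpha+\sum_{\theta\ne0}\gamma_\theta\psi(\theta x)$. Summing a geometric series gives $|\gamma_\theta|\le1/(2j)$ when $\theta E\equiv\pm j\pmod q$ with $1\le j<q/2$. Thus $\sum_{\theta\neq0}|\gamma_\theta|\le2\log q$. The indicator function vanishes at $a^2b$ for all $(a,b)\in B$. Summing over $B$ and using \eqref{eq:B}, we obtain $\alpha|B|\le20\,q^{23/8}\log q$.
\end{proof}

\begin{theorem}\label{thm:tensorlift}
Let $k\ge3$ and $0<\delta<1$. Given a $k$-partite $k$-uniform hypergraph $H$, one can construct in deterministic time polynomial in its size and in $1/\delta$ an integer $m$ and a tensor $T$ of order $k$ with entries in $\{0,1\}$ such that, for every field $\K$,
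$$(1-\delta)\,m\,\tau(H)\le\srk_\K(T)\le m\,\tau(H).$$
\end{theorem}
\begin{proof}
Choose a prime $q>2E$, bounded by a polynomial in $E/\delta$, such that
\begin{equation}\label{eq:q}
q^{-1}+40\,E^2q^{-1/8}\log q\le\delta .
\end{equation}
Let $T=T_{H,q}$, with support $S$. Order $U_j\times A$ by increasing second coordinate for $j=1,2$, and by decreasing second coordinate for $j\ge3$, breaking ties arbitrarily. If $s(a',b')\ge s(a,b)$, then $a'\ge a$, $b'\ge b$ and $a'+b'\le a+b$, so $(a',b')=(a,b)$. Thus $S$ is an antichain, and $\srk_\K(T)=\tau(S)$ by Lemma~\ref{lem:antichain}.

If $C_0$ is a vertex cover of $H$, then $C_0\times A$ is a cover of $S$. This proves the upper bound.

Conversely, let $C$ be a cover of $S$. For $z\in P$, define
$$C(z)=\bigcup_{j=1}^k\{v\in U_j:\ (v,\pi_j(z))\in C\}.$$
Fix an edge $e=(v_1,\dots,v_k)$. Since $\pi_3=\cdots=\pi_k$, the set of $z$ for which $C(z)$ misses $e$ has the form considered in Lemma~\ref{lem:mix}. It contains no $z$ of colour $e$, because $C$ meets $s(z)$. Apply Lemma~\ref{lem:mix} to each of the $E$ edges. By Lemma~\ref{lem:fibres} and \eqref{eq:q}, the set $C(z)$ is a vertex cover of $H$ for at least $(1-\delta)q^3$ elements $z\in P$.

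By Lemma~\ref{lem:fibres} again, each element of $C$ contributes to $C(z)$ for at most $q$ values of $z$. Therefore
$$q\,|C|\ge\sum_{z\in P}|C(z)|\ge(1-\delta)\,q^3\,\tau(H),$$
which is the lower bound since $m=q^2$.
\end{proof}

\subsection{Forms and strength}

For forms we start from an arbitrary $d$-uniform hypergraph and choose the coefficients at random. A decomposition of a form in $n$ variables, restricted to the zero set of its linear factors, depends on $O(n^{d-1})$ parameters. The proof compares this with the number of random coefficients that the decomposition has to reproduce.

\begin{theorem}\label{thm:formlift}
Let $d\ge3$ and $0<\delta<1$. Given a $d$-uniform hypergraph $H$, one can construct in randomized time polynomial in its size and in $1/\delta$ an integer $m$ and a form $f$ of degree $d$ with coefficients in $\{0,1\}$ with the following property. For each field $\K$, with probability at least $2/3$,
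$$(1-\delta)\,m\,\tau(H)\le\str_\K(f)\le\srk_\K(f)\le m\,\tau(H).$$
\end{theorem}
\begin{proof}
Let $N$ be the number of vertices, and let $m=\lceil C_d(N/\delta)^{d+1}\rceil$ with a large constant $C_d$. Introduce $n=Nm$ variables $x_{v,a}$, where $v$ is a vertex and $a\in[m]$. Call a monomial $x_{v_1,a_1}\cdots x_{v_d,a_d}$ \emph{admissible} if $\{v_1,\dots,v_d\}$ is an edge. Let $f$ be the sum of the admissible monomials, each included independently with probability $1/2$. The variables belonging to a vertex cover generate an ideal containing $f$, which gives the upper bound.

For a set $I$ of variables, let $M(I)$ be the number of admissible monomials in these variables. Write $f=f_I+f'$, where $f_I$ is the part of $f$ that involves only the variables $x_I$. Call $I$ \emph{special} if there is an identity
\begin{equation}\label{eq:special}
f_I(x_I)=\sum_{i=1}^{l}g_i(x_I)h_i(x_I)-f'(x_I,Yx_I)
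\end{equation}
over $\K$, where $0\le l\le n$, the forms $g_i,h_i$ have degrees at least $2$ with sum $d$, and the matrix $Y$ expresses the variables outside $I$ as linear forms in $x_I$.

Fix $I$, the number $l$, the degrees of the $g_i$, and the coefficients of $f'$. The right side of \eqref{eq:special} then depends on at most $n^2+2n\cdot n^{d-2}\le3n^{d-1}$ parameters, and its coefficients are polynomials of degree at most $d$ in them. The coefficients of the admissible monomials of $f_I$ form a uniform vector in $\{0,1\}^{M(I)}$, independent of $f'$. Such a vector is determined by the positions of its zeros, and $M(I)\le n^d$. By Theorem~\ref{thm:rbg}, the probability that \eqref{eq:special} has a solution is at most $2^{-M(I)}(dn^d+1)^{3n^{d-1}}$.

There are at most $(2d)^n$ choices of $I$, $l$ and the degrees. Hence the probability that some special set has $M(I)\ge(\delta m)^d$ is at most
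$$(2d)^n\,(dn^d+1)^{3n^{d-1}}\,2^{-(\delta m)^d}.$$
The logarithm of the first two factors is $O_d(N^{d-1}m^{d-1}\log(Nm))$, whereas $(\delta m)^d\ge C_dN^{d+1}m^{d-1}/\delta$. So this probability is less than $1/3$ if $C_d$ is large enough. Assume from now on that every special set has $M(I)<(\delta m)^d$.

Take a decomposition of $f$ into $r=\str_\K(f)\le n$ products. From each product that has a linear factor, choose one such factor. The common zero set of the chosen factors is the graph of a linear map $Y$ over a set $I$ of at least $n-r$ variables. Restricting the decomposition to this subspace shows that $I$ is special.

Call a vertex $v$ \emph{light} if fewer than $\delta m$ of the variables $x_{v,a}$ belong to $I$. Every edge contains a light vertex, since $M(I)<(\delta m)^d$. So there are at least $\tau(H)$ light vertices, and each has more than $(1-\delta)m$ variables outside $I$. We conclude that $r\ge n-|I|\ge(1-\delta)m\,\tau(H)$.
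\end{proof}

\begin{corollary}\label{cor:hard}
Let $\K$ be a field, $k,d\ge3$ and $\eps>0$. The following statements hold for inputs with coefficients in $\{0,1\}$.
\begin{enumerate}
\item Under the UGC, it is NP-hard to approximate the slice rank over $\K$ of tensors of order $k$ within $\frac k2-\eps$. Without the UGC, it is NP-hard within $\frac k2-1+\frac1{2k}-\eps$ for $k\ge4$.
\item Under the UGC, neither the slice rank nor the strength over $\K$ of forms of degree $d$ can be approximated within $d-\eps$ in randomized polynomial time, unless $\mathrm{NP}\subset\mathrm{BPP}$. Without the UGC, the same holds with the factor $d-1-\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that an algorithm returns a number between the invariant in question and $\alpha$ times that invariant. Apply it to the tensor of Theorem~\ref{thm:tensorlift} or the form of Theorem~\ref{thm:formlift}, and divide the answer by $(1-\delta)m$. The result lies between $\tau(H)$ and $\frac{\alpha}{1-\delta}\tau(H)$. For forms this holds with bounded error probability. Take $\delta$ small in terms of $\eps$ and apply Theorem~\ref{thm:vc}.
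\end{proof}

In characteristic zero, the factors $k/2$ and $d$ for the slice rank are attained, by Theorem~\ref{thm:alg} and Remark~\ref{rem:fields}. The strength of a cubic form equals its slice rank, so its threshold is also $3$. For the strength in degree $d\ge4$ we obtain only the lower bound.

\section{Examples}

\subsection{A power of a linear form}

Let $\ell(x)=2x_1+3x_2$ on $\Z^2$, and let $T=\ell^{\otimes k}$, with one block. The marginal is $k$ times the orthogonal projection onto $u=(2,3)$, so this vector can be used in every scaling step. After $t$ steps, $g$ multiplies $u$ by $\sigma=(1-\eta)^t$ and fixes $(3,-2)$. We have $T_g=\sigma^kT$, so no coefficient has become zero. The new metric is
$$|g^{-1}x|^2=\frac{(3x_1-2x_2)^2}{13}+\frac{\ell(x)^2}{13\,\sigma^2}.$$
For small $\sigma$, a reduced basis of $\Z^2$ is $b_1=(3,-2)$, $b_2=(-1,1)$. Since $\ell(b_1)=0$ and $\ell(b_2)=1$, the support in this basis is the single tuple $(2,\dots,2)$, and the algorithm returns the line spanned by $b_1$.

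\subsection{Norm forms}

The norm form of a number field of degree $d$ is a product of $d$ linear forms over $\C$, so its complex slice rank is $1$. It has $d$ variables and no nontrivial rational zero, so its rational slice rank is $d$. An instance is
$$x^3+2y^3+4z^3-6xyz .$$
Thus the bound $dr$ in Theorem~\ref{thm:alg} cannot be lowered for a rational output, whatever the running time. Corollary~\ref{cor:hard} says more. Under its hypotheses, a polynomial-time algorithm cannot improve the factor by using algebraic numbers, or by omitting the subspace altogether.

\subsection{Systems of monomials}

Let $H$ be a $d$-uniform hypergraph with $d\ge2$, and consider the forms $\prod_{v\in e}x_v$, one for each edge $e$. Their common zero set in $\C^n$ is the union of the coordinate subspaces defined by the vertex covers of $H$. A linear subspace of this union lies in one of them, so its least codimension is $\tau(H)$. For systems, the lower bound therefore needs no randomness. By \cite{KR} it also holds for $d=2$. Under the UGC, the factor $2$ of Theorem~\ref{thm:alg} is thus optimal for linear subspaces in an intersection of quadrics.

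\end{document}
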